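\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hcentering,total={5.9in,8.4in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Contact mapping classes of circle bundles]{Infinitely generated groups of contact mapping classes and Legendrian fibers in circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smoothly trivial contact mapping classes of a closed Stein fillable $3$--manifold can form a free group of infinite rank. This follows from a computation of the contact mapping class group for all contact structures transverse to the fibers of a circle bundle over a surface of genus $g\ge1$, apart from those already treated by Giroux and Massot. For Euler number $2g-3$ it is the group of orientation preserving automorphisms of the surface group. For smaller Euler numbers it embeds in the smooth mapping class group. The proof classifies Legendrian fibers up to Legendrian isotopy by means of isotopy discretization.
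\end{abstract}

\maketitle

\section{Introduction}

The contactomorphisms of $(M,\xi)$ that are smoothly isotopic to the identity form a group $\Cont_0(M,\xi)$, whose components measure the difference between contact and smooth isotopy. The group $\pi_0(\Cont_0)$ is trivial for the standard $3$--sphere by Eliashberg \cite{El,EM} and for the standard lens spaces by Min \cite{Min}. It is infinite cyclic for $S^1\times S^2$ by Ding and Geiges \cite{DG}. Giroux and Massot \cite{GM} showed that it is cyclic of order $n$ for an $n$-fold fiberwise cover of the unit cotangent bundle of a hyperbolic surface. Fern\'andez and Mu\~noz-Ech\'aniz \cite{FME} found formally trivial elements of infinite order on connected sums. See also \cite{FMP} for manifolds with boundary and \cite{Vogel} for overtwisted spheres.

We answer two questions that these works leave open. The first is whether $\pi_0(\Cont_0)$ is finitely generated for every closed tight contact $3$--manifold. Sheridan and Smith \cite{SS} answered the analogous question for symplectic $4$--manifolds in the negative, but we know of no earlier tight example. The second asks for the contact mapping class group of a Boothby--Wang bundle over a surface of positive genus, and more generally of a contact structure transverse to the fibers of a circle bundle. The results of \cite{GM} apply when all the fibers can be made Legendrian at once. Over a given base, that happens for only finitely many Euler numbers.

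Our starting point is the strategy of Min \cite{Min}. He uses Colin's isotopy discretization \cite{Colin} to show that a distinguished Legendrian knot is unique up to Legendrian isotopy, and then reduces the problem to a universally tight solid torus. We carry this out for the fiber in Theorem~\ref{thm:fiber}. It follows that every contactomorphism is isotopic to one preserving a Legendrian fibration with finitely many singular solid tori. New contact mapping classes come from dragging a singular solid torus around the base. We detect them by mapping the space of contact structures to an infinite graph, see Proposition~\ref{prop:detect}.

\subsection{The contact mapping class group of circle bundles}
Contact structures are positive and cooriented, and contactomorphisms preserve the coorientation. Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 1$ with fundamental group $\pi$. Let $M\to\Sigma$ be an oriented circle bundle with Euler number $e$. Our sign convention gives $e=2g-2$ for the unit cotangent bundle $ST^*\Sigma$ with its contact orientation, and $e<0$ for Boothby--Wang bundles.

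Throughout the paper we assume
\[
d:=2g-2-e\geq 1,
\]
and $\xi$ is a universally tight contact structure on $M$ in which the maximal twisting number of the fiber is $-1$. Such a structure exists, and it is unique up to isotopy and coorientation. Every contact structure transverse to the fibers of an oriented circle bundle over $\Sigma$ is either of this kind or one of those in \cite{GM}, see Theorem~\ref{thm:GH}.

Let $\Aut^+(\pi)$ be the group of automorphisms of $\pi$ that act trivially on $H_2(\Sigma)$. Let $\Mod^+(M)\subset\pi_0(\Diff_+(M))$ be the subgroup preserving the homotopy class of the oriented fiber.

\begin{theorem}\label{thm:main}
We have
\[
\pi_0(\Cont(M,\xi))\cong\begin{cases}\Aut^+(\pi)& e=2g-3,\\ \Mod^+(M)& e\le 2g-4.\end{cases}
\]
The natural map $i_*\colon\pi_0(\Cont(M,\xi))\to\pi_0(\Diff_+(M))$ has image $\Mod^+(M)$. In the first case its kernel consists of the conjugations by elements of $[\pi,\pi]$. In the second case it is injective.
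\end{theorem}

The two questions above are settled by the following consequences.

\begin{corollary}\label{cor:infinite}
Suppose $g\ge2$ and $e=2g-3$. Then $(M,\xi)$ is Stein fillable and
\[
\pi_0(\Cont_0(M,\xi))\cong[\pi,\pi]
\]
is a free group of infinite rank. The fundamental group of the space of contact structures on $M$, based at $\xi$, is not finitely generated.
\end{corollary}

\begin{corollary}\label{cor:BW}
A contactomorphism of a closed Boothby--Wang $3$--manifold is contact isotopic to the identity if and only if it is smoothly isotopic to the identity.
\end{corollary}

In Corollary~\ref{cor:infinite} only the smoothly trivial part is infinitely generated, since $\Aut^+(\pi)$ is finitely presented. The special role of $d=1$ was suggested by Hitchin's description \cite{Hitchin} of the components of the $\mathrm{PSL}_2(\R)$ character variety in terms of $\mathrm{Sym}^d\Sigma$, though our proof does not use it. On the smooth side, Chen and Tshishiku \cite{CT} related $\Mod^+(M)$ to the Birman exact sequence.

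\subsection{Legendrian and transverse fibers}
A \emph{Legendrian fiber} is a Legendrian knot that is smoothly isotopic to an oriented fiber. For related results in $T^3$, see Ghiggini \cite{Gh}.

\begin{theorem}\label{thm:fiber}
Up to Legendrian isotopy, $(M,\xi)$ contains exactly one Legendrian fiber $L$ with twisting number $-1$, and every other Legendrian fiber is an iterated stabilization of $L$. Every transverse knot smoothly isotopic to $\pm L$ is transversely isotopic to the positive push-off of $\pm L$ or to one of its iterated stabilizations.
\end{theorem}

\section{Background and preliminary results}

This section collects the results that we quote and proves an extension lemma for Legendrian fibrations. On a manifold with boundary, $\Cont$ denotes the contactomorphisms that fix the boundary pointwise.

\subsection{Convex surfaces and isotopy discretization}
We freely use genericity of convex surfaces, Giroux flexibility, Legendrian realization and the imbalance principle \cite{Gi91,Ho1}, as well as the neighborhood and isotopy extension theorems. A Legendrian curve $c$ on a convex surface with dividing set $\Gamma$ twists $-\frac12|c\cap\Gamma|$ times relative to the surface. A tight contact structure on a ball is determined by its boundary foliation, and its group $\Cont$ is connected \cite{El,EM}.

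\begin{theorem}[Colin \cite{Colin}, Honda \cite{Ho3}]\label{thm:disc}
Two convex surfaces with the same Legendrian boundary that are smoothly isotopic relative to it are related by finitely many bypass attachments. An attachment that does not change the dividing set is realized by an isotopy through convex surfaces.
\end{theorem}

We also need the elementary observation behind this theorem.

\begin{lemma}\label{lem:chain}
Let $A_t$, $t\in[0,1]$, be an isotopy of properly embedded two-sided surfaces, or of framed knots. There is a finite sequence from $A_0$ to $A_1$ in which consecutive terms are disjoint and parallel.
\end{lemma}

\begin{proof}
A push-off of $A_t$ is disjoint from and parallel to $A_{t'}$ for all $t'$ near $t$. Now use compactness of $[0,1]$.
\end{proof}

The conclusion survives small isotopies of the terms. So we may take the terms to be convex surfaces or Legendrian knots, respectively.

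\subsection{Solid tori and thickened tori}
The \emph{Euler number} of a solid torus with standard convex boundary is the Euler class of the contact structure, relative to the tangent field of the ruling curves, evaluated on a meridian disk.

\begin{theorem}[Giroux \cite{Gi00}, Honda \cite{Ho1}]\label{thm:tori}
Consider a tight solid torus or thickened torus with convex boundary.
\begin{enumerate}
\item The slopes of disjoint boundary-parallel convex tori turn monotonically, in a direction fixed by the orientation. Every rational slope passed over is realized by such a torus. In a solid torus the turning starts at the meridional slope, which is not realized.
\item A tight solid torus is determined, relative to its boundary, by the dividing set of one convex meridian disk.
\item Suppose a solid torus has two dividing curves, each meeting the meridian $m$ times. If $m=1$, the tight structure is unique. If $m=2$, it is determined by its Euler number, which is $\pm1$. If it is universally tight, its Euler number is $\pm(m-1)$. The intermediate tori in $(1)$ can be chosen with two dividing curves.
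\end{enumerate}
\end{theorem}

Suppose a convex torus has dividing curves $\gamma_1,\dots,\gamma_{2k}$ with $k\ge2$. Attach a bypass along an arc that meets $\gamma_{j-1},\gamma_j,\gamma_{j+1}$. The new torus has $2k-2$ dividing curves of the same slope, and we call the layer between the two tori $E_j$. It is invariant under a circle action in the direction of $\gamma_j$. The dividing set of the quotient annulus consists of one boundary-parallel arc straddling $\gamma_j$ and $2k-2$ spanning arcs, and this determines the layer \cite[Sections 2.1--2.2]{HKM}.

\begin{theorem}[Min {\cite[Proposition 3.3]{Min}}]\label{thm:core}
In a tight solid torus with two dividing curves, the Legendrian core of maximal twisting number is unique up to Legendrian isotopy. All other Legendrian cores are iterated stabilizations of it.
\end{theorem}

\subsection{Circle bundles and their mapping class groups}
A \emph{fiber link} is a link smoothly isotopic to a union of oriented fibers. A knot isotopic to a fiber inherits a framing from the fibration. One sees that this framing is independent of the isotopy by lifting to the cover $\R^2\times S^1$. We write $\tw$ for the twisting number relative to it, and $t(\eta)$ for the supremum of $\tw$ over the Legendrian fibers of a contact structure $\eta$.

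\begin{theorem}[Giroux \cite{Gi01}, Honda \cite{Ho2}]\label{thm:GH}
Let $\eta$ be a contact structure on an oriented circle bundle over $\Sigma$ with any Euler number $e$.
\begin{enumerate}
\item If all the fibers are Legendrian with twisting number $-n$, then $t(\eta)=-n$.
\item The structure $\eta$ is isotopic to one transverse to the fibers if and only if it is universally tight and $t(\eta)<0$.
\item In the situation of $(2)$, either $\eta$ is isotopic to a structure as in $(1)$ with $ne=2g-2$, or $t(\eta)=-1$ and $e<2g-2$. For each $e<2g-2$ there is exactly one structure of the latter kind, up to isotopy and coorientation.
\end{enumerate}
\end{theorem}

We return to $M$. Note that $e<0$ when $g=1$, so $M$ is not $T^3$.

\begin{theorem}[Waldhausen \cite{Wa67,Wa68}, Hatcher \cite{Ha76,Ha83}]\label{thm:smooth}
The following hold.
\begin{enumerate}
\item Every diffeomorphism of $M$ is isotopic to a fiber preserving one. In a circle bundle over a compact oriented surface with boundary, an essential annulus bounded by fibers is isotopic, through such annuli, to the preimage of an arc.
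\item The orientation preserving diffeomorphisms of $M$ covering the identity of $\Sigma$ form a group with $\pi_0=H^1(\Sigma;\Z)$. They give the kernel in an exact sequence
\[
1\to H\to\Mod^+(M)\to\Mod(\Sigma)\to1,
\]
where $H=H^1(\Sigma;\Z)$ if $g\ge2$ and $H=H^1(\Sigma;\Z/e)$ if $g=1$.
\item If $g\geq2$, then $\pi_1(\Diff_0(M))$ is generated by the rotation of the fibers.
\end{enumerate}
\end{theorem}

Let $\Mod(\Sigma,d)$ be the mapping class group of $\Sigma$ with $d$ unordered marked points. Pushing the points along braids gives the Birman exact sequence
\[
B_d(\Sigma)\to\Mod(\Sigma,d)\to\Mod(\Sigma)\to1 .
\]
We have $\Mod(\Sigma,1)\cong\Aut^+(\pi)$, and pushing corresponds to conjugation \cite{FM}. For $d\ge2$, the quotient of $B_d(\Sigma)$ by the half twists is $\pi_1(\mathrm{Sym}^d\Sigma)=H_1(\Sigma)$.

\subsection{Legendrian fibrations}\label{sec:fib}
The constructions in this subsection are adapted from the proofs of Theorem~\ref{thm:GH} in \cite{Gi01,Ho2}.

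Let $T$ be a convex torus isotopic to the preimage of a simple closed curve. Choose a section $\sigma$ of $T$ and let $f$ be the fiber class. The \emph{slope} of $T$ is the number $s$ such that the dividing curves are parallel to $\sigma+sf$. Whether $s$ is an integer does not depend on $\sigma$. The slope is never $\infty$, since a Legendrian divide would then be a fiber with $\tw=0$. By Theorem~\ref{thm:tori}(1), the slopes of disjoint parallel tori are therefore monotone as real numbers.

For a solid torus whose core is a fiber, we take $\sigma$ to be the meridian. A standard neighborhood of a Legendrian fiber with $\tw=-j$ then has slope $-1/j$. Every such solid torus has negative slope. It is also universally tight, because it is $\pi_1$-injective in $M$.

Suppose $p\colon Z\to R$ is a circle bundle over a surface whose fibers are Legendrian with twisting number $-n$. Then $x\mapsto(p(x),p_*\xi_x)$ is a fiberwise $n$-fold covering $Z\to ST^*R$ and a local contactomorphism \cite{Lutz}. For $n=1$ it identifies $Z$ with $ST^*R$. In that case the fiber preserving contactomorphisms are exactly the canonical lifts of diffeomorphisms of the bases.

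An \emph{$n$-region} is a nonempty compact $3$--dimensional submanifold $Z\subset M$, together with a fibration of a neighborhood of $Z$ by Legendrian circles with $\tw=-n$. We require that $Z$ be a union of fibers, and that its fibration extend to a smooth fibration of $M$ isotopic to the given one. For example, a Legendrian fiber with $\tw=-n$ has arbitrarily thin neighborhoods that are $n$-regions. So does a torus $T$ as above that is ruled by such fibers.

The \emph{pieces} of $Z$ are the closures of the components of $M\setminus Z$. A \emph{better fiber} of a piece $Y$ is a Legendrian knot with $\tw>-n$ that is isotopic within $Y$ to a fiber of $\partial Y$. An annulus in $Y$ is \emph{admissible} if it is a union of Legendrian fibers near its boundary and is isotopic, through such annuli, to the preimage of a properly embedded arc.

Over the base of $Z$, the covering above identifies the fiberwise quotient $M/\Z_n$ with $ST^*\Sigma$. The \emph{defect} $q(Y)\in\Z$ of a piece is the obstruction to extending this bundle isomorphism over the base of $Y$. It is additive when $Z$ is enlarged, and its sign is chosen so that
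\begin{equation}\label{eq:total}
\sum_Y q(Y)=2g-2-ne .
\end{equation}
The Legendrian divides of $\partial Z$ are the preimages of the conormal directions, so the defect can be read from the slopes:
\begin{equation}\label{eq:defect}
q(Y)=\begin{cases} m-1&\text{if $Y$ is a solid torus of slope $-m/n$,}\\ n|s-s'|&\text{if $Y$ is a thickened torus with slopes $s$ and $s'$.}\end{cases}
\end{equation}
Indeed, let $\phi$ be the angle on the boundary of a disk and $\theta$ the fiber coordinate. The covering is homotopic to $n\theta+q\phi$, and the divides are parallel to $n\theta+(q+1)\phi=0$. For a thickened torus we subtract the formulas for its two ends, and monotonicity of slopes gives the sign. Note that $m\ge1$ in the first case.

\begin{lemma}\label{lem:annulus}
Let $A$ be a convex admissible annulus in a piece of an $n$-region. After an isotopy in an arbitrarily small neighborhood of $A$, one of the following holds.
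\begin{enumerate}
\item The core of $A$ is a better fiber.
\item The Legendrian fibration extends over a neighborhood of $A$, and $A$ is a union of fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The dividing set has $2n$ endpoints on each boundary circle. If fewer than $2n$ arcs span $A$, Legendrian realize a core that meets the dividing set minimally. This gives (1). Otherwise flexibility lets us foliate $A$ by Legendrian circles, keeping those near $\partial A$. Spread them out by a transverse contact vector field which, near $\partial A$, is lifted from the base. This gives (2).
\end{proof}

A \emph{plug} is a piece of a $1$-region that is a solid torus of slope $-2$. It has defect $1$. Its \emph{sign} is its Euler number $\pm1$, where the meridian disk is cooriented by the fibers.

\begin{lemma}\label{lem:extend}
Let $Z$ be an $n$-region.
\begin{enumerate}
\item If $n\ge2$, the fibration extends over every piece that has no better fiber. At least one piece has a better fiber.
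\item If $n=1$, the fibration extends over each piece $Y$ except for $q(Y)$ plugs.
\end{enumerate}
In particular, a piece with no better fiber has nonnegative defect.
\end{lemma}

\begin{proof}
Let $Y$ have no better fiber, which is automatic when $n=1$. Cut its base into a disk along arcs, and apply Lemma~\ref{lem:annulus} to the corresponding annuli. The fibration extends over $Y$ except for a solid torus $W$, say of slope $-m/n$.

If $m=1$, Theorem~\ref{thm:tori}(3) identifies $W$ with the $n$-fold cover of $ST^*D^2$, respecting the fibration near the boundary. So the fibration extends over $W$.

If $m\ge2$ and $n\geq2$, then $-m/n\le-1/(n-1)$, so $W$ contains a convex torus of slope $-1/(n-1)$. A Legendrian divide on it is a better fiber, which we excluded. Thus for $n\ge2$ the fibration extends over $Y$. If this happened for every piece, Theorem~\ref{thm:GH}(1) would give $t(\xi)=-n\neq-1$. This proves (1).

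Now let $n=1$. If $m=2$, then $W$ is a plug. If $m\ge3$, then $W$ contains a concentric solid torus with two dividing curves of slope $-2$. Rule its boundary by fibers, so that it becomes a plug. Cut the surrounding thickened torus along an admissible annulus. What remains is a solid torus whose defect is one less than that of $W$, and (2) follows by induction.
\end{proof}

\section{Legendrian and transverse fibers in circle bundles}

The goal of this section is Theorem~\ref{thm:fiber}. The pieces of an $n$-region may have many dividing curves, so we first remove the restriction to two dividing curves from \cite[Theorem 3.1]{Min}. The comparison of dividing sets below is an instance of the template method of \cite{Ho1,HKM}.

\begin{theorem}\label{thm:solid}
Let $W$ be a universally tight solid torus with convex boundary. All convex meridian disks bounded by a given ruling curve have the same dividing set, and $\pi_0(\Cont(W))=1$.
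\end{theorem}

\begin{proof}
We may assume that $\partial W$ is standard with meridional rulings. Let $D$ and $D'$ be two such disks. Their dividing sets $\Gamma$ and $\Gamma'$ are crossingless matchings of the same $2m$ points.

Suppose $\Gamma\ne\Gamma'$. We claim there is a matching $\Theta$ in a second disk such that $\Gamma\cup\Theta$ is connected and $\Gamma'\cup\Theta$ is not. Take an arc of $\Gamma'$ joining adjacent points $i$ and $i+1$. If it is not in $\Gamma$, put the same arc in $\Theta$. This closes a loop with $\Gamma'$ but not with $\Gamma$, and we can complete $\Theta$ so that $\Gamma\cup\Theta$ is connected. If it is in $\Gamma$, join $i+1$ to $i+2$ in $\Theta$. This reduces $\Gamma$ and $\Gamma'$ to distinct matchings of $2m-2$ points, and the claim follows by induction.

In the universal cover of $W$, the Legendrian divides become $2m$ lines, which the deck group permutes. Choose two lifts of $D$ related by a deck transformation that preserves each line, and far enough apart to enclose a lift of $D'$. The ball between them is tight and has the same boundary foliation as the $I$-invariant structure on $D\times I$. So it is that structure. Glue on the $I$-invariant structure given by $\Theta$. The result is an $I$-invariant $S^2\times I$ with connected dividing set, which is tight. But it contains a convex sphere with the disconnected dividing set $\Gamma'\cup\Theta$, a contradiction. Hence $\Gamma=\Gamma'$.

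We finish as in \cite{Min}. For $\varphi\in\Cont(W)$, the disks $D$ and $\varphi(D)$ are smoothly isotopic relative to the boundary. By the first part, no bypass in Theorem~\ref{thm:disc} changes the dividing set, so the disks are isotopic through convex disks. By parametric flexibility \cite{GM}, a contact isotopy makes $\varphi$ the identity near $\partial W\cup D$. It is then supported in a tight ball, and so it is contact isotopic to the identity.
\end{proof}

Let $\G$ be the graph whose vertices are the Legendrian isotopy classes of Legendrian fibers in $M$. Two classes are adjacent if they have disjoint representatives that form a fiber link. Let $\G_n$ be the full subgraph on the classes with $\tw\ge-n$. By Lemma~\ref{lem:chain}, $\G$ is connected. We will push paths from $\G_n$ into $\G_{n-1}$.

\begin{lemma}\label{lem:base}
Let $Z$ be an $n$-region with $n\ge2$ whose only piece is a solid torus $W$. Then the better fibers of $W$ lie in one component of $\G_{n-1}$.
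\end{lemma}

\begin{proof}
By \eqref{eq:total} and \eqref{eq:defect}, the slope of $W$ is $-m/n$ with $m=2g-1-ne$. There are $2k$ dividing curves $\gamma_1,\dots,\gamma_{2k}$ on $\partial W$, where $k=\gcd(m,n)$. Since $k$ divides $2g-1$, it is odd.

Suppose $k=1$. By Theorem~\ref{thm:core}, every better fiber is obtained from a single Legendrian core $\Lambda$ by zero or more stabilizations. A nearby fiber in a fibered neighborhood of $\Lambda$ is Legendrian isotopic to $\Lambda$, and it can be stabilized away from $\Lambda$. So every better fiber is equal or adjacent to $\Lambda$ in $\G_{n-1}$.

Suppose $k\geq3$. We change the ruling slopes of convex tori inside invariant collars as needed. Say that a better fiber has \emph{type $j$} if it lies in the interior of a solid torus $W_1\subset W$ whose complement is the layer $E_j$. Let $R(W_1)$ be a ruling curve of $\partial W_1$ in the fiber class. It has $\tw=-n+n/k$, so it is a better fiber. It forms a fiber link with every better fiber inside $W_1$. The lemma follows from three statements.

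\emph{Every better fiber $K$ has a type.} Take a convex annulus between $K$ and a fiber of $\partial W$. By the imbalance principle it contains a bypass for $\partial W$ disjoint from $K$. Attaching this bypass splits off some $E_j$.

\emph{Better fibers $K,K'$ of the same type $j$ lie in the same component.} Let $W_1$ and $W_1'$ be the corresponding solid tori, and identify their complements relative to $\partial W$. In $E_j$ choose a meridional annulus transverse to the circle action. Its dividing set is pulled back from the quotient annulus. Thus it has a boundary-parallel arc straddling each point where it meets $\gamma_j$, and all its other arcs are spanning.

Complete this annulus by convex meridian disks of $W_1$ and of $W_1'$. By Theorem~\ref{thm:solid}, the two resulting meridian disks of $W$ have the same dividing set $\Gamma$. The two inner disks therefore have the same dividing set, obtained from $\Gamma$ by deleting the arcs that straddle $\gamma_j$. By Theorem~\ref{thm:tori}(2), our identification extends to an element of $\Cont(W)$ taking $W_1$ to $W_1'$. This element is contact isotopic to the identity by Theorem~\ref{thm:solid}. So $K$ and $K'$ are both equal or adjacent to $R(W_1')$.

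\emph{If types $j\neq j'$ both occur, some better fiber has both types.} By the previous step, $\Gamma$ has arcs straddling $\gamma_j$ and arcs straddling $\gamma_{j'}$. Let $W_1$ have complement $E_j$. The arcs straddling $\gamma_{j'}$ survive in a meridian disk of $W_1$ and give a bypass for $\partial W_1$. Removing it leaves a solid torus $W_2$ with $2k-4\ge2$ dividing curves. The layer $W\setminus W_2$ is circle invariant, and its quotient annulus has two boundary-parallel arcs, straddling $\gamma_j$ and $\gamma_{j'}$. Either arc can be split off first. Hence a ruling curve of $\partial W_2$ in the fiber class is a better fiber of both types.
\end{proof}

\begin{proposition}\label{prop:better}
For any $n$-region $Z$ with $n\ge2$, the better fibers of all its pieces lie in one component of $\G_{n-1}$.
\end{proposition}

\begin{proof}
Better fibers of different pieces form a fiber link. So we are done if two pieces have better fibers. Otherwise, by Lemma~\ref{lem:extend}(1), we may enlarge $Z$ until it has a single piece $Y$. We use induction on the first Betti number of the base of $Y$. If it is zero, Lemma~\ref{lem:base} applies.

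Otherwise the base contains a nonseparating arc. Let $K$ and $K'$ be better fibers of $Y$. For an admissible annulus $A$ isotopic to the preimage of this arc, let $C(A)$ be the set of better fibers that are isotopic within $Y\setminus A$ to a boundary fiber. Choose $A_0$ and $A_r$ with $K\in C(A_0)$ and $K'\in C(A_r)$. Lemma~\ref{lem:chain} gives admissible annuli $A_0,\dots,A_r$ with consecutive ones disjoint and parallel. We make them convex and apply Lemma~\ref{lem:annulus} to each.

Each $C(A_i)$ lies in one component of $\G_{n-1}$. Indeed, if the core of $A_i$ is a better fiber, it forms a fiber link with every member of $C(A_i)$. If not, we add a neighborhood of $A_i$ to $Z$ and use the induction hypothesis.

It remains to see that $C(A_i)$ meets $C(A_{i+1})$. If the core of one of the two annuli is a better fiber, a small Legendrian push-off of it belongs to both sets. If not, add neighborhoods of both annuli to $Z$. By Lemma~\ref{lem:extend}(1), some piece of the new region has a better fiber, and this fiber belongs to both sets.
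\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Let $n\ge2$ and let $K$ be a Legendrian fiber with $\tw(K)=-n$. Apply Lemma~\ref{lem:extend}(1) and Proposition~\ref{prop:better} to thin neighborhoods of $K$. They show that $K$ has neighbors in $\G_{n-1}$, and that these all lie in one component $c(K)$ of $\G_{n-1}$. For a vertex $K$ of $\G_{n-1}$, let $c(K)$ be its own component.

Adjacent vertices $K,K'$ of $\G_n$ satisfy $c(K)=c(K')$. This is clear unless both have $\tw=-n$. In that case Lemma~\ref{lem:extend}(1), applied to a neighborhood of $K\cup K'$, gives a common neighbor in $\G_{n-1}$. So vertices of $\G_{n-1}$ that are connected in $\G_n$ are connected in $\G_{n-1}$. Since $\G$ is connected, so is $\G_1$.

Two Legendrian fibers with $\tw=-1$ that form a fiber link cobound a convex annulus. Its dividing set consists of two spanning arcs, since otherwise its core could be realized with $\tw=0$. By flexibility the annulus can be foliated by Legendrian circles, so the two knots are Legendrian isotopic. Thus $\G_1$ has a single vertex $L$.

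If $\tw(K)<-1$, take a convex annulus from $K$ to a neighbor with larger twisting number. The imbalance principle gives a bypass along $K$, so $K$ destabilizes. Finally, every transverse knot is the push-off of a Legendrian knot. Negative stabilization preserves the push-off and positive stabilization stabilizes it \cite{EH}. This gives the last statement.
\end{proof}

\section{The contact mapping class group of circle bundles}

We now prove Theorem~\ref{thm:main} and its corollaries. A \emph{plugged fibration} is a $1$-region all of whose pieces are plugs. By Lemma~\ref{lem:extend}(2), every $1$-region extends to a plugged fibration. By \eqref{eq:total}, there are $d$ plugs.

The fiber direction trivializes $\xi$ outside the plugs, so the Euler numbers of plugs add. The preimage of a disk enclosing all the plugs is a universally tight solid torus of slope $-(d+1)$, and its Euler number is $\pm d$ by Theorem~\ref{thm:tori}(3). Hence the plugs of a given plugged fibration all have the same sign.

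Let $h$ be an orientation preserving diffeomorphism between the bases of two plugged fibrations whose plugs have the same sign. On the boundary of a plug, the canonical lift of $h$ preserves fibers and Legendrian divides, and therefore meridians. By Theorem~\ref{thm:tori}(3), it extends over the plugs to a contactomorphism. We call any such extension a \emph{lift} of $h$.

The next statement is the analog, in the presence of plugs, of the uniqueness of Legendrian fibrations in \cite{GM}.

\begin{proposition}\label{prop:unique}
Any two plugged fibrations $\F,\F'$ of $(M,\xi)$ are contact isotopic.
\end{proposition}

\begin{proof}
First suppose that both extend a $1$-region $Z$ with a single piece $Y$. We use induction on the first Betti number of the base of $Y$.

If $Y$ is a solid torus, its Euler number determines the sign of the plugs. Choose a diffeomorphism between the two bases that is the identity on the base of $Z$. A lift of it takes $\F$ to $\F'$ and is supported in $Y$. By Theorem~\ref{thm:solid}, it is contact isotopic to the identity.

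Otherwise, let $A_0\subset Y$ be a union of fibers of $\F$ over a nonseparating arc. By Theorem~\ref{thm:smooth}(1), it is isotopic to an annulus $A_r$ that is a union of fibers of $\F'$. Take convex admissible annuli $A_0,\dots,A_r$ as in Lemma~\ref{lem:chain}. There are no better fibers when $n=1$, so Lemma~\ref{lem:annulus} extends the fibration of $Z$ over a neighborhood $N_i$ of each $A_i$. For $N_0$ and $N_r$ we use $\F$ and $\F'$.

For $1\le i\le r$, extend $Z\cup N_{i-1}\cup N_i$ to a plugged fibration $\F_i$. Set $\F_0=\F$ and $\F_{r+1}=\F'$. Then $\F_i$ and $\F_{i+1}$ both extend $Z\cup N_i$, so they are contact isotopic by induction.

In general, let $L'$ be a fiber of $\F'$. By Theorem~\ref{thm:fiber}, we may move $\F'$ by a contact isotopy so that $L'$ is also a fiber of $\F$. Let $L$ be another fiber of $\F$. There is a plugged fibration that agrees with $\F$ near $L$ and with $\F'$ near $L'$. By the first part, it is contact isotopic to both.
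\end{proof}

Fix a plugged fibration $\F$. After an isotopy of the bundle projection, we may assume that $\F$ is its restriction over $P=\Sigma\setminus\operatorname{int}(D_1\cup\dots\cup D_d)$, where the $D_i$ are disjoint disks. We identify $\Mod(\Sigma,d)$ with $\pi_0(\Diff_+(P))$, where diffeomorphisms may rotate and permute the boundary circles.

\begin{proposition}\label{prop:onto}
Lifting defines a surjective homomorphism
\[
\Phi\colon\Mod(\Sigma,d)\to\pi_0(\Cont(M,\xi)).
\]
It sends every half twist to the identity.
\end{proposition}

\begin{proof}
An isotopy of $P$ lifts to a contact isotopy of $ST^*P$, which extends to $M$. A lift of the identity is supported in the plugs, so it is trivial by Theorem~\ref{thm:solid}. Thus $\Phi$ is a well-defined homomorphism. A half twist has a lift supported in the preimage of a disk, so it is trivial by the same theorem.

Let $\varphi$ be a contactomorphism. By Theorem~\ref{thm:smooth}(1), $\varphi(\F)$ is a plugged fibration, after reorienting its fibers if necessary. By Proposition~\ref{prop:unique}, we may assume that $\varphi$ preserves $\F$. On $ST^*P$ it is then the canonical lift of a diffeomorphism $h$ of $P$. If $h$ reversed the orientation, $\varphi$ would reverse the meridian disks of the plugs while preserving the orientation of $\xi$. It would then take a plug to one of the opposite sign, which is impossible. So $[\varphi]=\Phi([h])$.
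\end{proof}

Next we study what happens when a plug is dragged around the base. Let $w$ be a loop based at the center of $D_1$ that avoids the other disks. Let $h_t$ be an isotopy of $\Sigma$, fixed near the other disks, that shrinks $D_1$, carries it along $w$, and restores it. We arrange that $h_0=\mathrm{id}$ and that $h_1$ is the identity near $D_1$. Let $\varphi_w$ be the lift of $h_1$ that is the identity on the plugs. Choose a smooth fiber preserving isotopy $F_t$ covering $h_t$ with $F_0=\mathrm{id}$, and set
\[
\xi_t=(F_t)_*\xi,\qquad u_w=F_1\circ\varphi_w^{-1}.
\]
The diffeomorphism $u_w$ covers the identity, so it has a class $[u_w]\in H^1(\Sigma;\Z)$.

Let $c\subset P$ be an oriented simple closed curve transverse to $w$, with preimage $T_c$. While the moving disk is away from $c$, the torus $T_c$ is ruled by Legendrian fibers of $\xi_t$ and has constant integer slope. During a crossing, the disk stays between two nearby parallel copies $c^-$ and $c^+$ of $c$. Their preimages remain convex, and by \eqref{eq:defect} their slopes differ by one. These are the slopes of $T_c$ before and after the crossing. So each crossing changes the slope of $T_c$ by $\pm1$, according to its direction.

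On the other hand $\xi_1=(u_w)_*\xi$, so the total change of slope is $[u_w](c)$. Up to a sign fixed by orientation conventions, we obtain
\begin{equation}\label{eq:PD}
[u_w]=\pm\mathrm{PD}[w].
\end{equation}

For $d=1$ the order of the crossings is also remembered. The reason is the following lemma.

\begin{lemma}\label{lem:integer}
Suppose $g\ge2$ and $d=1$. Let $c,c'\subset\Sigma$ be disjoint simple closed curves with connected complement. If $T$ and $T'$ are disjoint convex tori and $T\cup T'$ is isotopic to $T_c\cup T_{c'}$, then at least one of them has integer slope.
\end{lemma}

\begin{proof}
Suppose neither does. Let $-n$ be the largest twisting number of a Legendrian knot isotopic to a fiber within $M\setminus(T\cup T')$. Take four fibers in a fibered neighborhood of such a knot. Pass through them four disjoint convex tori, parallel to the four sides of $T\cup T'$. By maximality, each of the four fibers meets the dividing set of its torus minimally. So the tori can be ruled by fibers with $\tw=-n$.

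Their neighborhoods form an $n$-region with three pieces: thickened tori $B\supset T$ and $B'\supset T'$, and a piece with no better fiber. By Lemma~\ref{lem:extend} and \eqref{eq:total},
\[
q(B)+q(B')\le 2g-2-n(2g-3)=1-(n-1)(2g-3).
\]

If $n=1$, the boundary slopes of $B$ are integers and the slope of $T$ lies between them. So $q(B)\ge1$ by \eqref{eq:defect}. Likewise $q(B')\ge1$, contradicting the inequality.

If $n\ge2$, the inequality forces $n=2$ and $q(B)=q(B')=0$. Then all boundary-parallel convex tori in $B$ have the slope of $T$. A better fiber of $B$ has $\tw=-1$, and a boundary-parallel convex torus through it would have integer slope. So $B$ has no better fiber, and neither does $B'$. This contradicts Lemma~\ref{lem:extend}(1).
\end{proof}

A \emph{cut system} is a collection of disjoint oriented simple closed curves $c_1,\dots,c_g\subset P$ whose complement in $\Sigma$ is connected. Recording the signed crossings of a loop with these curves defines a homomorphism $\rho$ from $\pi$ onto the free group of rank $g$. Its kernel is normally generated by the $c_i$.

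\begin{proposition}\label{prop:detect}
Suppose $g\ge2$ and $d=1$. If $\varphi_w$ is contact isotopic to the identity, then $\rho(w)=1$ for every cut system.
\end{proposition}

\begin{proof}
Let $X\subset\R^g$ be the set of points with at most one non-integer coordinate. This graph is the universal abelian cover of a wedge of $g$ circles. Let $\mathcal C$ be the space of contact structures isotopic to $\xi$. We construct a map $\Psi\colon\mathcal C\to X$.

Choose disjoint open annular neighborhoods of the $c_i$. Let $U_1,\dots,U_g$ be their preimages, and fix a section of each $U_i$ to measure slopes. For $\eta\in\mathcal C$, consider all vectors $(s_1,\dots,s_g)$ in which $s_i$ is the slope of an $\eta$-convex torus isotopic to $T_{c_i}$ within $U_i$. Let $K(\eta)$ be their convex hull. It is nonempty by genericity.

We claim that $K(\eta)\subset X$. Lemma~\ref{lem:integer} applies to $\eta$, so non-integer slopes occur in at most one $U_i$. Suppose two tori in $U_j$ have different slopes. A third convex torus near an end of $U_j$ is disjoint from both, and its slope differs from one of theirs. By Theorem~\ref{thm:tori}(1), a non-integer slope then occurs in $U_j$. Thus all coordinates but at most one are constant integers on $K(\eta)$, which proves the claim.

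A convex torus remains convex, with the same slope, for all nearby contact structures. So each point of $\mathcal C$ has a neighborhood on which the sets $K(\eta)$ have a common element. Since these sets are convex, a partition of unity gives a continuous map
\[
\Psi\colon\mathcal C\to X\quad\text{with}\quad\Psi(\eta)\in K(\eta).
\]
If $\eta_t$ is a loop in $\mathcal C$ and $x_t\in K(\eta_t)$ is any continuous loop, then $x_t$ is homotopic in $X$ to $\Psi(\eta_t)$ by linear interpolation.

Now assume that $\varphi_w$ is contact isotopic to the identity. Then $[u_w]=0$ by Theorem~\ref{thm:smooth}(2). After correcting $F_t$ by an isotopy covering the identity, we may assume $F_1=\varphi_w$, so that $\xi_t$ is a loop. Following $F_t$ by a contact isotopy from $\varphi_w$ to the identity gives a loop in $\Diff_0(M)$. By Theorem~\ref{thm:smooth}(3), it is homotopic to a loop $R_t$ of fiber rotations. Hence $\xi_t$ is homotopic to $(R_t)_*\xi$. Along the latter loop the tori $T_{c_i}$ are convex with constant slopes. Therefore $\Psi(\xi_t)$ is null-homotopic in $X$.

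We can also compute this loop directly. While the moving disk misses the cut system, let $x_t\in\Z^g$ be the vector of slopes of the $T_{c_i}$ in $\xi_t$. During a crossing of $c_i$, let the $i$-th coordinate move linearly from its old value to its new one. Both values are realized in $U_i$ throughout the crossing, by the tori over $c_i^\pm$. So $x_t\in K(\xi_t)$ for all $t$. The loop $x_t$ is the edge path in $X$ that spells $\rho(w)$, up to inverting the generators. Since it is null-homotopic, $\rho(w)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:onto}, the image of $i_*$ lies in $\Mod^+(M)$. The composition of $i_*\circ\Phi$ with $\Mod^+(M)\to\Mod(\Sigma)$ is the map that forgets the marked points. So we have an exact sequence
\[
1\to Q\to\pi_0(\Cont(M,\xi))\to\Mod(\Sigma)\to1,
\]
where $Q$ is the image of $B_d(\Sigma)$. By \eqref{eq:PD}, $i_*$ maps $Q$ onto the group $H$ of Theorem~\ref{thm:smooth}(2). Hence the image of $i_*$ is $\Mod^+(M)$, and its kernel is that of $Q\to H$.

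Suppose $g\ge2$ and $d\ge2$. Since $\Phi$ kills half twists, $Q$ is a quotient of $H_1(\Sigma)$. By \eqref{eq:PD}, the composition $H_1(\Sigma)\to Q\to H$ is an isomorphism. So $i_*$ is injective.

Suppose $g=1$, so that $d=-e$. Again $Q$ is a quotient of $H_1(\Sigma)$, also when $d=1$. Translating all $d$ points together around the torus gives the trivial mapping class, so $Q$ is a quotient of $H_1(\Sigma;\Z/d)$. This group has the same order as $H$, so $i_*$ is injective. When $d=1$ we obtain $\pi_0(\Cont(M,\xi))\cong\mathrm{SL}_2(\Z)=\Aut^+(\pi)$, as claimed.

Finally, suppose $g\geq2$ and $d=1$. The kernel of $\Phi$ lies in the pushing subgroup $\pi$. Let $1\ne w\in\pi$. Since $\pi$ is residually free \cite{Baumslag}, some homomorphism $\lambda$ to a free group has $\lambda(w)\neq1$. We recall why $\lambda$ factors through $\rho$ for some cut system, compare \cite{Jaco}. Represent $\lambda$ by a map from $\Sigma$ to a wedge of circles, transverse to their midpoints. The preimage of the midpoints is a multicurve, and $\lambda$ kills every curve disjoint from it. Extend the essential curves of this multicurve to a pants decomposition, and select a cut system from it. Its curves can be pushed off the multicurve, so $\lambda$ kills them.

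For this cut system $\rho(w)\ne1$, so $\varphi_w$ is nontrivial by Proposition~\ref{prop:detect}. Thus $\Phi$ is injective, and
\[
\pi_0(\Cont(M,\xi))\cong\Mod(\Sigma,1)\cong\Aut^+(\pi).
\]
Here $Q\cong\pi$, and by \eqref{eq:PD} the kernel of $Q\to H$ is $[\pi,\pi]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
By Theorem~\ref{thm:main}, $\pi_0(\Cont_0(M,\xi))=\ker i_*\cong[\pi,\pi]$. A nontrivial normal subgroup of infinite index in a hyperbolic surface group is free of infinite rank. Gray stability gives a fibration $\Diff_0(M)\to\mathcal C$ with fiber $\Cont_0(M,\xi)$, see \cite{GM}. So $\pi_1(\mathcal C,\xi)$ surjects onto this free group.

For fillability, recall that the cotangent disk bundle of $\Sigma$ is obtained from that of $P$ by attaching a Weinstein $2$--handle along $\partial P$. Stabilizing the attaching circle once gives a Stein disk bundle with Euler number $2g-3$ \cite{Gompf}. Its boundary is the union of $ST^*P$ and a tight solid torus, whose slope is $-2$ by the count in \eqref{eq:total} and \eqref{eq:defect}. By Theorem~\ref{thm:tori}(3), this boundary is $(M,\xi)$ up to coorientation. Passing to the conjugate Stein structure reverses the coorientation.
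\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BW}]
Over the sphere, the manifold is the standard $S^3$ or $L(p,1)$, and the result is in \cite{El,Min}. If $g\ge1$, then $e<0$, so Theorem~\ref{thm:GH} shows that the Boothby--Wang structure is one of our structures $\xi$. Either $e\le2g-4$, or $(g,e)=(1,-1)$ and $[\pi,\pi]$ is trivial. In both cases $i_*$ is injective by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
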